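\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand*{\car}{{\cal R}}
\newcommand*{\cav}{{\cal V}}
\newcommand*{\tr}{\operatorname{tr}}
\newcommand*{\Ric}{\operatorname{Ric}}
\begin{document}

\title{Uniqueness of Vaidya-type radiating solutions in Lovelock gravity without symmetry
and its application to rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify algebraically special spacetimes with a non-degenerate geodesic null congruence,
in vacuum or with an aligned null fluid, in every Lovelock theory of order at least two whose
vacua are distinct. No symmetry is assumed. In five dimensions nothing else is required.
In higher dimensions we assume either a Kerr-Schild form or the usual fall-off of the curvature.
We prove that the higher curvature terms force the congruence to be shear-free unless the
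curvature is constant, which is false in Einstein gravity for $D\geq5$. Every radiating solution
is then a Vaidya-type metric, possibly accelerated. The vacuum solutions are the static black holes
and, in even dimensions, Taub-NUT metrics. In particular, the Myers-Perry black holes have no
Kerr-Schild counterpart in any of these theories.
\end{abstract}

\maketitle

\section{Introduction}

Lovelock gravity~\cite{Lovelock}, whose simplest non-Einstein member is the Einstein-Gauss-Bonnet
theory, has second order field equations but few known exact solutions.
Kobayashi~\cite{Kobayashi} and Maeda~\cite{Maeda} found that the static Gauss-Bonnet black
holes~\cite{BDW} become null fluid solutions when the mass depends on a null coordinate,
just as in Vaidya's construction~\cite{Vaidya}. This has been extended to all Lovelock
orders~\cite{MWR}, to horizons of non-constant curvature~\cite{ON}, and to quasitopological
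theories~\cite{FYZ}. These works, like the associated Birkhoff theorems~\cite{MWR,ON,Ray},
assume a warped product over a two-dimensional spacetime. The rays therefore have neither
shear nor twist from the start.

In Einstein gravity one removes this assumption by passing to algebraically special
metrics~\cite{CMPP}, which include the Kerr-Schild ones. In four dimensions the Goldberg-Sachs
theorem~\cite{GS} makes the rays of such vacua shear-free. For $D\geq5$ it fails, and the rotating
black holes~\cite{MP} have shear. Algebraically special Einstein spaces with non-degenerate rays
were classified for $D=5$ in Ref.~\cite{FGR}, and studied in higher dimensions under a fall-off
condition in Refs.~\cite{OPP,KO,MPN}.

Much less is known with higher curvature terms. Anabal\'on {\it et al.}~\cite{Anabalon} showed that
one ansatz, the stationary Kerr-Schild ansatz with the spheroidal congruence in $D=5$, does not give
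a rotating Gauss-Bonnet black hole at generic coupling. Ett and Kastor~\cite{EK} considered general
Kerr-Schild metrics with a free overall factor in the profile. For theories with distinct vacua they
obtained several equations whose compatibility they left undecided.

In this paper we solve the classification problem for an arbitrary non-degenerate congruence,
with or without radiation, at any Lovelock order. The key step is an explicit obstruction to shear,
which is non-zero for every order $p\geq2$ and every dimension.

\section{Lovelock gravity}

We first fix the notation. Put $D=n+2$ with $n\geq3$. Let $I$ be the curvature tensor of unit constant
curvature. For any algebraic curvature tensor $F$ define
\begin{equation}
Q_p(F)^a{}_b=\frac{(n+1-2p)!}{2^p(n+1)!}\,
\delta^{a\,a_1\cdots a_{2p}}_{b\,b_1\cdots b_{2p}}
F^{b_1b_2}{}_{a_1a_2}\cdots F^{b_{2p-1}b_{2p}}{}_{a_{2p-1}a_{2p}},
\label{Q}
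\end{equation}
so that $Q_p(I)_{ab}=g_{ab}$. With the gravitational constant absorbed in the density $\sigma$,
the field equations for a null fluid are
\begin{equation}
E_{ab}:=-\frac{n(n+1)}{2}\sum_{p=0}^N\alpha_p\,Q_p({\rm Riem})_{ab}=\sigma k_ak_b ,
\label{FE}
\end{equation}
where $\alpha_N\neq0$ and $2N\leq n+1$. The vacua have constant curvature equal to a root of
$W(\psi):=\sum_p\alpha_p\psi^p$. The Lagrangian $R-2\Lambda+\alpha{\cal L}_{GB}$ corresponds to
\begin{equation}
W=-\frac{2\Lambda}{n(n+1)}+\psi+\tilde\alpha\psi^2,\qquad \tilde\alpha=(n-1)(n-2)\alpha .
\end{equation}

If ${\rm Riem}=\psi_*I+F$, then Eq.~(\ref{FE}) holds with $F$ in place of Riem and the Taylor
coefficients $c_p$ of $W$ at $\psi_*$ in place of $\alpha_p$. For a simple root $\psi_*$ we have
$c_0=0$ and $c_1\neq0$. Reversing the trace and omitting the source gives
\begin{equation}
c_1\Ric(F)=\frac{n(n+1)}{2}\sum_{p\geq2}c_p\hat Q_p(F),\qquad
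\hat Q_p:=Q_p-\frac{\tr Q_p}{n}\,g .
\label{TR}
\end{equation}

We take $k=\partial_r$ to be geodesic, with affine parameter $r$. Where $\sigma\neq0$, the geodesic
property follows from the conservation law. Choose a frame $e_0=k$, $e_1=l$, $e_i$
($i=2,\dots,n+1$), parallel along $k$, with
\begin{equation}
ds^2=2\theta^0\tau+\theta^i\theta^i,\qquad \tau=\theta^1=k_adx^a .
\end{equation}
The optical matrix is $\rho_{ij}=e_i\cdot\nabla_{e_j}k$. Its antisymmetric part $A$ is the twist and
its traceless symmetric part is the shear. The congruence is {\it non-degenerate} if $\det\rho\neq0$.

We call the metric {\it algebraically special} along $k$ if the Riemann components of positive
boost weight vanish:\footnote{For the Einstein equations with this source, this is the usual
condition on the Weyl tensor. The same is true for Eq.~(\ref{FE}) wherever $F$ is small.
Indeed, if the Weyl tensor is aligned, Eq.~(\ref{TR}) bounds $\Ric_{00}$ and $\Ric_{0i}$ by a
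small multiple of themselves.}
\begin{equation}
R_{0i0j}=R_{010i}=R_{0ijk}=0 .
\label{AS}
\end{equation}
The part $\car$ of the Riemann tensor with boost weight zero is determined by
\[
K=R_{1001},\qquad \Phi_{ij}=R_{i0j1},\qquad R_{ijkl},
\]
since $R_{ij01}=\Omega_{ij}$ with $\Omega:=\Phi-\Phi^T$. By Eq.~(\ref{AS}), $E_{00}=E_{0i}=0$.
The {\it weight-zero equations} $E_{01}=E_{ij}=0$ involve only $\car$ and do not contain $\sigma$.

\section{All radiating solutions in the algebraically special class}

Our main result is the following.

\medskip\noindent
{\bf Theorem.} {\it Let $W$ have degree $N\geq2$ and no repeated complex root. Consider a smooth
solution of Eq.~(\ref{FE}), with $\sigma=0$ allowed, that is algebraically special along a
non-degenerate geodesic $k$. Assume any one of the following:
\begin{itemize}
\item[(a)] $D=5$;
\item[(b)] $g_{ab}=\bar g_{ab}+hk_ak_b$, where $\bar g$ has any constant curvature $\psi_0$;
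\item[(c)] the rays extend to $r=\infty$, and $\car-\psi_*I=o(r^{-2})$ for a root $\psi_*$ of $W$.
\end{itemize}
Then near each point of an open dense set one of the following holds.
\begin{itemize}
\item[(i)] The curvature is constant.
\item[(ii)] $k$ has neither shear nor twist, and
\begin{gather}
ds^2=-\Big[\kappa(v)+2r\,\partial_v\ln P-r^2\psi(v,r)\Big]dv^2+2\,dv\,dr+\frac{r^2}{P^2}\,d\bm z^2,
\qquad W(\psi)=\frac{M(v)}{r^{n+1}},
\label{sol}\\
P=p_0(v)+\bm p_1(v)\cdot\bm z+p_2(v)\bm z^2,\qquad \kappa=4p_0p_2-\bm p_1^2,\qquad
\sigma=\frac{n}{2r^n}\Big[\frac{dM}{dv}-(n+1)M\,\partial_v\ln P\Big],
\label{sigma}
\end{gather}
where $\bm z\in\mathbb R^n$ and $\tau=dv$.
\item[(iii)] $D$ is even, $k$ is shear-free and twisting, $\sigma=0$, and
\begin{equation}
ds^2=-f(r)\tau^2+2\tau\,dr+(r^2+1)\gamma .
\label{NUT}
\end{equation}
Here $\gamma$ is a K\"ahler metric of constant holomorphic sectional curvature, and $d\tau$ is
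twice its K\"ahler form.
\end{itemize}
Case (ii) holds near every point where $\sigma\neq0$. Conversely, Eqs.~(\ref{sol}) and (\ref{sigma})
give a solution for arbitrary functions $M,p_0,\bm p_1,p_2$ and any smooth branch $\psi$.}
\medskip

For $P$ independent of $v$ and $N=2$, Eq.~(\ref{sol}) is the solution of
Refs.~\cite{Kobayashi,Maeda}, on either branch. A $v$-dependent $P$ accelerates the source, as in the
photon rockets of Einstein gravity~\cite{Kinnersley,PO}. Checking this family is straightforward;
the content of the theorem is that no other radiating solution exists. The metrics (\ref{NUT}) belong
to the known Taub-NUT family~\cite{NUTs}. In case (b), Eq.~(\ref{AS}) holds
automatically~\cite{KS}. Condition (c) corresponds to the fall-off used in Refs.~\cite{OPP,KO}.

The rest of this section is the proof.

\subsection{The curvature along a ray}

Write $\nabla k=\nu k+\chi^ie_i$, $\nabla l=-\nu l+\eta^ie_i$ and $\omega^{ij}=e_i\cdot\nabla e_j$.
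Cartan's equations are
\begin{gather}
d\tau=\nu\wedge\tau+\chi^j\wedge\theta^j,\qquad
d\theta^0=-\nu\wedge\theta^0+\eta^j\wedge\theta^j,\qquad
d\theta^i=-\omega^{ij}\wedge\theta^j-\chi^i\wedge\theta^0-\eta^i\wedge\tau,
\label{C1}\\
\begin{aligned}
\bm R_{10}&=d\nu-\eta^j\wedge\chi^j,&
\bm R_{ij}&=d\omega^{ij}+\omega^{ik}\wedge\omega^{kj}-\chi^i\wedge\eta^j-\eta^i\wedge\chi^j,\\
\bm R_{i0}&=d\chi^i+\omega^{ij}\wedge\chi^j+\chi^i\wedge\nu,\quad&
\bm R_{i1}&=d\eta^i+\omega^{ij}\wedge\eta^j-\eta^i\wedge\nu .
\end{aligned}
\label{C2}
\end{gather}
We use matrix notation for the indices $i,j$. A prime is the Lie derivative along $k$, and $\equiv$
means equality modulo $\tau$. Contracting with $k$ and using Eq.~(\ref{AS}), we get
\begin{equation}
\tau'=0,\quad \chi'=0,\quad \theta'=\chi,\quad (\theta^0)'=\nu,\quad
\nu'=K\tau,\quad \omega'=\Omega\tau,\quad \eta'\equiv-\Phi^T\theta .
\label{rad}
\end{equation}
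Since $\det\rho\neq0$, the forms $\tau,\chi^i$ are a coframe on the space of rays.
After an $r$-independent null rotation about $k$,
\begin{equation}
\theta=X\chi,\qquad X=\rho^{-1}=r+b,\qquad b'=0 .
\end{equation}
We fix the origin of $r$ by $\tr b=0$, and write $b_s$ and $b_a$ for the symmetric and antisymmetric
parts of $b$.

Choose a function $h$ with $h''=2K$ and an antisymmetric matrix $Z$ with $Z'=\Omega$. Then
$\nu-h'\tau/2$ and $\omega-Z\tau$ are independent of $r$. The formula for
$\bm R_{i0}=\Phi_{ij}\theta^j\wedge\tau$ gives
\begin{equation}
K=\tfrac12h'',\qquad \Phi X=\tfrac12h'+S-Z,\qquad S'=0 .
\label{R1}
\end{equation}
We use the integration constant in $Z$ to make $S$ symmetric. Now $Z'=\Phi-\Phi^T$ reads
$(X^TZX)'=b^TS-Sb-h'b_a$. Since $A=-\rho^Tb_a\rho$, its general solution is
\begin{equation}
Z=hA+\rho^T\big[r(b^TS-Sb)+C\big]\rho,\qquad C=-C^T,\quad C'=0 .
\label{R2}
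\end{equation}
The forms $y:=(h/2+rS)\chi-Z\theta$ satisfy $y'=\Phi^T\theta$, so $(\eta+y)'\equiv0$.
Using $d\tau\equiv-A_{kl}\theta^k\wedge\theta^l$ we find
\begin{equation}
\bm R_{ij}\equiv\chi^i\wedge y^j+y^i\wedge\chi^j-Z_{ij}A_{kl}\,\theta^k\wedge\theta^l
+\tfrac12U_{ijkl}\,\chi^k\wedge\chi^l,\qquad U'=0 .
\label{R3}
\end{equation}

Fix a ray, and hence $b$. We call a weight-zero algebraic curvature tensor {\it radial} if it has the
form (\ref{R1})--(\ref{R3}) for some real or complex data $(h,S,C,U)$. Radial tensors form a vector
space. It contains $I$, for which $h=r^2$, $S=b_s$ and $Z=-b_a$. A polynomial of degree at most one
in $h$ can be absorbed in $S$, $C$ and $U$. Every radial tensor is the sum of a rational tensor of
order $1/r$, fixed by $(S,C,U)$, and the tensor $\cav[h]$ with components
\begin{equation}
K=\tfrac12h'',\quad \Phi=(\tfrac12h'-hA)\rho,\quad
\cav_{ijkl}=\tfrac h2\big(\rho_{ik}\rho_{lj}-\rho_{il}\rho_{kj}+\rho_{ki}\rho_{jl}-\rho_{li}\rho_{jk}\big)
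-2hA_{ij}A_{kl}.
\label{V}
\end{equation}
The Ricci tensor of $\cav[h]$ is given by
\begin{equation}
\Ric_{01}=\tfrac12h''+\tr\Phi,\qquad
X(\Ric_{ij})X^T=(h'+h\tr\rho)(r+b_s)-h .
\label{Ric}
\end{equation}

These are the familiar Kerr-Schild expressions~\cite{KS}. Indeed, under $g\to g+h\tau^2$, that is,
$\theta^0\to\theta^0+h\tau/2$, Eqs.~(\ref{C1}) are solved by
\begin{equation}
\delta\chi=0,\quad \delta\nu=\tfrac12h'\tau,\quad \delta\omega=hA\tau,\quad
\delta\eta^i=-\tfrac12h\rho_{ji}\theta^j-\big[\tfrac12e_i(h)+h\nu(e_i)\big]\tau .
\label{KS}
\end{equation}
This transformation preserves $\rho$ and Eq.~(\ref{AS}), and it adds $\cav[h]$ to $\car$.

\subsection{Two geometric lemmas}

The next two facts do not use the field equations. For Einstein spaces, compare
Refs.~\cite{OPP,KO,MPN}.

\medskip\noindent
{\bf Lemma 1.} {\it A radial tensor $F=o(r^{-2})$ equals $\cav[h]$ for some $h\to0$.}
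\smallskip

Since $h''=o(r^{-2})$, we can absorb a linear term so that $h'=o(1/r)$ and $h=o(\ln r)$.
The symmetric part of $\Phi X\to0$ gives $S=0$. Then $r^2F_{ijkl}=hI_{ijkl}+U_{ijkl}+o(1)$,
so $h$ has a limit. After absorbing this limit we have $U=0$. Finally, the contraction of
$(F-\cav[h])_{ijkl}$ on $i,k$ is $-(n-2)C_{jl}/r^3+O(r^{-4})$. It must be symmetric, so $C=0$.
\hfill$\square$

\medskip\noindent
{\bf Lemma 2.} {\it If $\car=\psi I$ on an open set, with $\psi$ constant, then the metric has constant
curvature there.}
\smallskip

By Eq.~(\ref{rad}) the coframe is polynomial in $r$. The metric therefore extends to large $r$, and
$F={\rm Riem}-\psi I$ is rational in $r$. It suffices to show that $F=0$ for large $r$.

The curvature forms of $F$ are $\bm F_{i0}=0$, $\bm F_{10}=\zeta\wedge\tau$,
$\bm F_{ij}=\xi^{ij}\wedge\tau$ and $\bm F_{i1}\equiv\frac12\xi^{jk}_i\theta^j\wedge\theta^k$,
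where $\zeta=\zeta_k\theta^k$ and $\xi^{ij}=\xi^{ij}_k\theta^k$. The Bianchi identities for
$\bm F_{i0}$ and $\bm F_{ij}$ give
\[
\chi^i\wedge\zeta+\xi^{ij}\wedge\chi^j=0,\qquad
\xi^{ij}\wedge d\tau+\chi^i\wedge\bm F_{j1}-\bm F_{i1}\wedge\chi^j\equiv0 .
\]
This is a linear algebraic system for $(\zeta,\xi)$, with coefficients linear in $\rho$.
For $\rho=1$, the first equation has the unique solution $\xi^{ij}=\zeta_i\theta^j-\zeta_j\theta^i$.
The second then says $\zeta\wedge\theta^i\wedge\theta^j=0$, so $\zeta=0$ because $n\geq3$.
Since $r\rho\to1$, the system has only the zero solution for large $r$.

What remains is $\bm F_{i1}=\varphi_{ij}\chi^j\wedge\tau$. The identity for $\bm F_{ij}$ now gives
$\chi^i\wedge(\varphi\chi)^j+(\varphi\chi)^i\wedge\chi^j=0$. Its contraction is
$(n-2)\varphi+\tr\varphi=0$, so $\varphi=0$. \hfill$\square$

\subsection{The obstruction to shear}

\noindent
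{\bf Lemma 3.} {\it Let $\psi_*$ be a real or complex root of $W$, and let $F=o(r^{-2})$ be a radial
tensor such that $\psi_*I+F$ solves the weight-zero equations. Unless $F$ vanishes for all large $r$,
there is a number $a\geq0$ such that}
\begin{equation}
b=-b^T,\qquad b^Tb=a^2,\qquad\text{and hence}\qquad \rho=\frac{r-b}{r^2+a^2}\quad\text{has no shear.}
\label{SF}
\end{equation}

By Lemma 1, $F=\cav[h]$ with $x:=h/r^2=o(r^{-2})$. Equation~(\ref{V}) gives
$|F|\lesssim|h''|+|h'|/r+|x|$, and Eq.~(\ref{TR}) gives $\Ric(F)=O(|F|^2)$. Equations~(\ref{Ric})
then bound $|h'|/r$ and $|h''|$ by a multiple of $|x|+|F|^2$. Hence $F=O(|x|)$.

Let $r\to\infty$ along a sequence on which $h\neq0$. The trace of the second equation in (\ref{Ric}),
followed by the first, shows that
\begin{equation}
u:=\frac{rh'}{2h}\to\frac{1-n}{2},\qquad w:=\frac{r^2h''}{2h}\to\frac{n(n-1)}{2}.
\label{uw}
\end{equation}
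The traceless part of the second gives $(2u+r\tr\rho)\,b_s=O(r|x|)$. The factor in parentheses tends
to one, so $b_s=0$. Up to here the conclusion is the same as in Einstein gravity~\cite{OPP}.

With $b_s=0$, the matrix $X(\Ric_{ij})X^T$ is a multiple of the identity {\it for every $h$}.
By Eq.~(\ref{TR}), the traceless part (TF) of $\sum_{p\geq2}c_pX\hat Q_pX^T$ must therefore vanish
by itself. The tensor $F/x$ is polynomial in $u,w$ and analytic in $b/r$. There is no $O(n)$-covariant
traceless symmetric matrix of degree zero or one in an antisymmetric $b$, and $(b^Tb)^{\rm TF}$ is the
only one of degree two. Thus
\begin{equation}
\big(X\hat Q_pX^T\big)^{\rm TF}=x^p\big[\Gamma_p\,(b^Tb)^{\rm TF}+o(1)\big],
\label{obs}
\end{equation}
where $\Gamma_p$ is a number evaluated at the limits (\ref{uw}). Since $N\geq2$, some $c_p$ with
$p\geq2$ is non-zero, and the smallest such $p$ dominates the sum. It remains to show that
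$\Gamma_p\neq0$.

To compute $\Gamma_p$, let $b_{23}=-b_{32}=a$ be the only entries of $b$, and put
$\varepsilon=a^2/r^2$. Replace $k,l$ by an orthonormal pair $t,s$. For $i,j\geq4$, Eq.~(\ref{V}) gives
the following sectional curvatures of $F/x$, to first order in $\varepsilon$:
\begin{equation}
K_{ts}=w,\quad K_{ti}=u,\quad K_{ij}=1,\quad
K_{t2}=u+(1-u)\varepsilon,\quad K_{2i}=1-\varepsilon,\quad K_{23}=1-5\varepsilon .
\label{sec}
\end{equation}
They are unchanged under $t\leftrightarrow s$ and under $2\leftrightarrow3$. The only other components
carry the four indices $t,s,2,3$. Up to sign they are $\Omega_{23}$, $\Omega_{23}/2$ and
$\Omega_{23}/2$, with $\Omega_{23}^2=4(1-u)^2\varepsilon=(n+1)^2\varepsilon$ in units of $x^2$.

Let $\mu_m(j)$ be the number of ways to choose $m$ disjoint pairs from $j$ objects. By Eq.~(\ref{Q}),
a diagonal component $\mu_p(n+1)\,Q_p{}^c{}_c$ is a sum over all choices of $p$ disjoint pairs among
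the directions other than $c$. Each choice contributes the product of its sectional curvatures.
The remaining components contribute only when $t,s,2,3$ are all available, and then they add
\begin{equation}
-\big(1+\tfrac14+\tfrac14\big)\Omega_{23}^2\,\mu=-\tfrac32(n+1)^2\varepsilon\,\mu,
\qquad \mu:=\mu_{p-2}(n-3)>0 .
\label{off}
\end{equation}

Let $\mu_m(s;j)$ and $\mu_m(t,s;j)$ be the weighted sums at $\varepsilon=0$ over $j$ transverse
directions together with $s$, or with $t$ and $s$. A given one of $j$ objects is paired in a fraction
$2m/j$ of the choices, and $1-u=(n+1)/2$. Therefore
\begin{equation}
j\,\mu_m(s;j-1)=\big[j-m(n+1)\big]\mu_m(j).
\label{count}
\end{equation}
At $\varepsilon=0$ this gives $Q_p{}^t{}_t=1-p$, and so
$(\hat Q_p)_{22}=-\frac2nQ_p{}^t{}_t=2(p-1)/n$.

The sum for $(Q_p)_{44}$ is obtained from the sum for $(Q_p)_{22}$ by replacing direction 4 with
direction 2. By Eq.~(\ref{sec}), this changes the weights to $t$ and $s$ by a total of
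$(n+1)\varepsilon$. It changes the weights to the transverse directions by a total of
$-[4+(n-3)]\varepsilon=-(n+1)\varepsilon$. The resulting change of the sum is $(n+1)\varepsilon$ times
\begin{align*}
\mu_{p-1}(s;n-2)-\mu_{p-1}(t,s;n-3)&=(u-w)\mu+(1-u)(n-3)\,\mu_{p-2}(s;n-4)\\
&=-\tfrac12(n+1)\big[2+(p-2)(n+1)\big]\mu .
\end{align*}
The first line replaces $t$ by a transverse direction, and the second uses Eq.~(\ref{count}).
We add Eq.~(\ref{off}) and note that $X$ multiplies the 22 entry by $r^2+a^2$ and the 44 entry by
$r^2$. The result is
\begin{equation}
\Gamma_p=\frac{2(p-1)}{n}
+\frac{(n+1)^2\big[5+(p-2)(n+1)\big]\,\mu_{p-2}(n-3)}{2\,\mu_p(n+1)}>0
\qquad(2\leq p\leq N).
\label{Gamma}
\end{equation}
This proves the lemma.\footnote{As a check, $\Gamma_2=14$ in $D=5$. If only the trace of the
Gauss-Bonnet equations with $\Lambda=0$ is imposed, this leaves
$E_{22}-E_{44}\simeq-168\alpha x^2\varepsilon$. The identity $E_{01}'+E_{01}\tr\rho=E_{ij}\rho_{ij}$
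then produces the term $E_{01}\simeq-16\alpha x^2\varepsilon^2$. For $x\simeq2m/r^4$ this is the
residual $-64\alpha m^2a^4/r^{12}$ in Eq.~(4.14) of Ref.~\cite{Anabalon}.}
\hfill$\square$
\medskip

Let ${\cal O}$ be the open set where $\car\neq\psi_*I$ for every root $\psi_*$. By Lemma 2, the
curvature is locally constant in the interior of its complement. This is alternative (i).

In case (c), Eq.~(\ref{SF}) holds throughout ${\cal O}$. To see this, note that near a zero of
$F=\cav[h]$ the equation for $\Ric_{01}$ gives $|h''|\lesssim|h|+|h'|$. By Gr\"onwall's inequality,
if $F$ vanishes for large $r$, then it vanishes on the whole ray.

\subsection{Removing the asymptotic assumption}

In cases (a) and (b) the solution is given only locally. We prove Eq.~(\ref{SF}) by constructing an
auxiliary solution near $r=\infty$ with the same $b$.

Fix a segment of a ray in ${\cal O}$, together with its constants $b,S,C,U$. Regard the weight-zero
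equations as ordinary differential equations for $\psi=h/r^2$. They are polynomial in
$\psi,\psi',\psi''$, with coefficients rational in $r$. The component $E_{01}$ contains only
$R_{ijkl}$ and at most one factor of $\Phi$. Hence $E_{01}=0$ reads
\begin{equation}
\big[W_\psi(\psi)+P_{N-1}\big]\,r\psi'+(n+1)W(\psi)+P_N=0 ,
\label{ODE}
\end{equation}
where $W_\psi=dW/d\psi$. Each $P_j$ is a polynomial in $\psi$ of degree at most $j$, whose coefficients
are rational and $O(1/r)$. Near a root, $x=\psi-\psi_*$ obeys
\begin{equation}
rx'=-(n+1)x+O(x^2)+O(1/r),
\label{BB}
\end{equation}
with a right-hand side analytic in $(x,1/r)$.

We claim that the weight-zero equations have a solution for large $r$, possibly complex, such that
$\psi$ tends to a root $\psi_*$ and the radial tensor is not eventually equal to $\psi_*I$.
Use Eq.~(\ref{ODE}) to eliminate $\psi'$ and $\psi''$ from $E_{ij}$. This gives rational functions of
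$(r,\psi)$, and there are two possibilities.
\begin{enumerate}
\item They all vanish identically. Then every solution of Eq.~(\ref{BB}) solves all the weight-zero
equations. Those starting with small $x$ at large $r$ tend to zero. Distinct solutions have distinct
$R_{ijkl}$, so at most one of them gives $\psi_*I$. We choose any other.
\item They do not. Then the given $\psi(r)$ satisfies a non-trivial polynomial equation in $(r,\psi)$,
obtained by multiplying a non-zero numerator by the bracket in Eq.~(\ref{ODE}). On a subinterval it is
therefore a branch of an algebraic function. Continue it analytically to large real $r$. The equations
persist, and the tensor cannot become identically $\psi_*I$. If its Puiseux series began with
$c\,r^\lambda$, $\lambda>0$, then Eq.~(\ref{ODE}) would give $\alpha_Nc^N(N\lambda+n+1)=0$, which is
impossible. Thus $\psi$ has a finite limit and $r\psi'\to0$. By Eq.~(\ref{ODE}), the limit is a root.
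\end{enumerate}
This proves the claim.

Subtract from $x$ the first two terms $x_1/r+x_2/r^2$ of the formal solution of Eq.~(\ref{BB}).
The remainder obeys $r\tilde x'=[-(n+1)+o(1)]\tilde x+O(r^{-3})$. Since $n+1>3$, it follows that
$\tilde x$, $r\tilde x'$ and $r^2\tilde x''$ are $O(r^{-3})$.

Let $F$ be the auxiliary tensor minus $\psi_*I$, and absorb $x_1r+x_2$ in its constants $S,C,U$.
Then $F=O(1/r)$, and its $h$-dependent part is $O(r^{-3})$. At order $1/r$, Eq.~(\ref{TR}) gives
$nS+\tr S=0$, so $S=0$. Consequently
\begin{equation}
F=U/r^2+O(r^{-3}),\qquad \Ric(F)=O(r^{-4}),
\end{equation}
where $U$ is a Ricci-flat algebraic curvature tensor in $n$ dimensions.

In case (a) we have $n=3$, so $U=0$ and Lemma 3 applies.

In case (b) we have $F=\cav[H]-\Delta I$, where $\Delta=\psi_*-\psi_0$, $H=\Delta r^2+O(r)$ and
$H'=2\Delta r+O(1)$. If $\Delta=0$, then $U$ is proportional to $I_{ijkl}$ by Eq.~(\ref{V}). It
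therefore vanishes, and Lemma 3 applies again. If $\Delta\neq0$, Eq.~(\ref{Ric}) gives
\[
(H'+H\tr\rho)(r+b_s)-H-(n+1)\Delta\,(r^2+2rb_s+bb^T)=O(r^{-2}).
\]
The traceless part yields $n\Delta b_s=0$ at order $r$, and then $(bb^T)^{\rm TF}=0$.
Hence Eq.~(\ref{SF}) holds on ${\cal O}$ in all three cases.

\subsection{The form of the metric}

On ${\cal O}$ we have $\car=\psi_0I+\cav[h]$ with a real constant $\psi_0$. In case (b) this is the
hypothesis, and in case (c) it is Lemma 1. In case (a), Eq.~(\ref{SF}) forces $b=0$ because $n$ is odd,
so that $I=\cav[r^2]$. By Lemma 1 the auxiliary tensor is then of the form $\cav[\,\cdot\,]$, and so is
$\car$, which has the same constants.

The function $h$ is real and smooth, since it can be read off from $R_{ijkl}$. By Eq.~(\ref{KS}) and
Lemma 2, $\bar g=g-h\tau^2$ has constant curvature $\psi_0$. Its coframe and connection are polynomial
in $r$, with
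\[
\bar\theta^0=dr+\vartheta+r\nu_0+\tfrac12\psi_0r^2\tau .
\]
Here $\vartheta$ is independent of $r$, and $\nu_0,\eta_0$ are the background forms at $r=0$.
Near each point of a dense open subset of ${\cal O}$, either $a=0$ identically or $a\neq0$.

\medskip\noindent{\it No twist.}
Since $I=\cav[r^2]$, we may take $\psi_0=0$. As $d\tau=\nu_0\wedge\tau$, we can rescale $k$ so that
$\tau=dv$ and $\nu_0=-q\tau$. The two powers of $r$ in the equation for $d\theta^i$ give
\[
\vartheta=-\tfrac12\kappa\tau,\qquad \eta_0\equiv\tfrac12\kappa\chi,\qquad
d\chi=-\omega\wedge\chi+q\,\chi\wedge\tau
\]
for some function $\kappa$. In coordinates constant along the kernel of the $\chi^i$, the metric
$\gamma=\chi^i\chi^i$ obeys $\partial_v\gamma=-2q\gamma$. The equation $\bar{\bm R}_{ij}=0$ says that
$\gamma$ has sectional curvature $\kappa$, and $\kappa=\kappa(v)$ by Schur's lemma. Thus
$\gamma=d\bm z^2/P^2$ and $q=\partial_v\ln P$. Constant curvature requires the Hessian of $P$ to be
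pure trace, which gives the quadratic $P$ in Eq.~(\ref{sigma}). Conversely, for any such $P$ these
formulas give $\bar{\bm R}_{i0}=0$ and $\bar\car=0$, so $\bar g$ is flat by Lemma 2.

With $h=r^2\psi$ we obtain the line element in Eq.~(\ref{sol}). Equation~(\ref{ODE}) holds with
$P_{N-1}=P_N=0$, so $r^{n+1}W(\psi)=M(v,\bm z)$. The equations $E_{ij}=0$ then follow from
$E_{ij}\propto\delta_{ij}$ and the contracted Bianchi identity.

From Eqs.~(\ref{C2}) and (\ref{KS}), the curvature of boost weight $-1$ is
\begin{equation}
R_{10j1}=\tfrac12e_j(h')-\tfrac12\rho_{kj}e_k(h),\qquad
R_{ijk1}=A_{ij}e_k(h)+\tfrac12\big[\rho_{ik}e_j(h)-\rho_{jk}e_i(h)\big].
\label{m1}
\end{equation}
We have kept $A$ for later use. Expand $E^a{}_1$ about the local value of $\psi$. Only the 2-forms
$\bm F^{jk}$ and $\bm F^{j0}$ of $F={\rm Riem}-\psi I$ enter. Each type enters at most once, the first
because it is proportional to $\tau$. Hence only $p=1,2$ contribute, and with $\partial_i=re_i$,
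\begin{equation}
E_{i1}=\tfrac12W_\psi\,\partial_i(n\psi+r\psi')+\tfrac12W_{\psi\psi}\,r\psi'\,\partial_i\psi
=-\frac{\partial_iM}{2r^{n+1}}=-\frac{W_\psi}{2r^2}\,\partial_ih .
\label{Ei1}
\end{equation}
Therefore $M=M(v)$ and $\psi=\psi(v,r)$. Now $\bm F^{jk}=0$, and Eq.~(\ref{C2}) gives
$R_{i1j1}=\frac r2(\partial_v\psi+qr\psi')\delta_{ij}$. The last field equation is
$\sigma=W_\psi\Ric_{11}$, which is Eq.~(\ref{sigma}). This proves (ii) and its converse.

\medskip\noindent{\it Non-zero twist.}
Now $n\geq4$ is even. Rescale $k$ and rotate the frame so that $b=J$ is a constant matrix with
$J^2=-1$. The background structure we find is a special case of that obtained for Einstein spaces in
Ref.~\cite{TC}. At $r=0$, the equations for $\bar{\bm R}_{i0}$ and $d\theta^i$ give
\begin{gather}
d\chi=-\omega\wedge\chi-\chi\wedge\nu_0+\psi_0J\chi\wedge\tau,
\label{dchi}\\
[\omega,J]\wedge\chi+\chi\wedge\vartheta-J\chi\wedge\nu_0+(\eta_0-\psi_0\chi)\wedge\tau=0 .
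\label{dJ}
\end{gather}
In a complex basis $\chi^\alpha$ on which $J=i$, Eq.~(\ref{dJ}) reads
$\Sigma^{\alpha\beta}\wedge\bar\chi^\beta+\chi^\alpha\wedge\lambda\equiv0$. Here
$\lambda=\vartheta-i\nu_0$, and the antisymmetric matrix $\Sigma$ represents $[\omega,J]$.
The $(2,0)$ part gives $\lambda_\beta=0$. The $(1,1)$ part gives
$\Sigma^{\alpha\beta}_\gamma=-\delta^\alpha_\gamma\lambda_{\bar\beta}$, and antisymmetry makes both
sides zero. The $(0,2)$ part makes $\Sigma^{\alpha\beta}_{\bar\gamma}$ symmetric in $\beta,\gamma$,
and hence zero.

Thus $\vartheta=-\kappa\tau/2$ and $\nu_0=-q\tau$, and the part of $\omega$ that anticommutes with $J$
has the form $\Xi\tau$. Differentiating $d\tau=\chi^j\wedge(J\chi)^j$ with Eq.~(\ref{dchi}) gives
$(\Xi^T+q)J=0$. Since $\Xi$ is antisymmetric, $\Xi=0$ and $q=0$. Equation~(\ref{dJ}) now gives
$\eta_0\equiv(\psi_0+\kappa/2)\chi$, and the equation for $d\bar\theta^0$ gives $\kappa=-\psi_0$.

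By Eq.~(\ref{dchi}), $\gamma=\chi^i\chi^i$ descends to a K\"ahler metric with connection
$\omega+\psi_0J\tau$. By Eq.~(\ref{C2}), its curvature forms are
$\psi_0[\chi^i\wedge\chi^j+(J\chi)^i\wedge(J\chi)^j+J_{ij}d\tau]$, so its holomorphic sectional
curvature is $4\psi_0$. We have reached the form (\ref{NUT}) with $f=-\psi_0(r^2+1)-h$.

It remains to show that $h$ depends only on $r$. Let $\partial_i$ be the vector fields on the space of
rays that are dual to $\chi^i$ and annihilated by $\tau$. Suppose that $\partial_ih\neq0$ somewhere.
Then $(r,h)$ ranges over an open subset of the plane. Equation~(\ref{ODE}), with
$\psi=\psi_0+h/r^2$, is the same on every ray. On a smaller open set it reads $h'=G(r,h)$ with $G$
rational, so $\partial_ih'=G_h\partial_ih$.

Equation~(\ref{m1}) still holds, because $\nu(e_i)=0$ and $\omega$ commutes with $A$. Hence
$E_{i1}=L_{ij}(r,h)\,\partial_jh$ with $L$ rational. The field equation forces $\det L=0$ on an open
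set, and therefore identically. Now let $r\to\infty$ at fixed $\psi$ with $W_\psi\neq0$. The terms
containing $J$ are of relative order $1/r$, so Eq.~(\ref{Ei1}) gives
$r^2L_{ij}\to-\frac12W_\psi\delta_{ij}$. This is a contradiction.

Thus $\partial_ih=0$. Since $\tau\wedge d\tau\neq0$, the $\partial_i$ and their commutators span the
tangent space of the space of rays, and $h=h(r)$.

Where $f\neq0$, write $\tau=dt+{\cal A}+dr/f$, with ${\cal A}$ a 1-form on the base that is odd under
complex conjugation. The map $t\to-t$, combined with this conjugation, is an isometry that exchanges
the directions of $k$ and $l$. Hence $E_{11}$ vanishes together with $E_{00}$. Being polynomial in
$f,f',f''$, it also vanishes where $f=0$. So $\sigma=0$, which proves (iii).

Finally, $\sigma=0$ in alternatives (i) and (iii). The conditions $b=0$ and $\car=\cav[r^2R_{2323}]$
therefore hold on a dense subset of $\{\sigma\neq0\}$, and by continuity on all of it. The derivation
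of (ii) used nothing else. This completes the proof of the theorem.

\section{Application to rotating black holes and braneworlds}

Consider first the vacuum case. If $\sigma=0$ and $M\neq0$ in Eq.~(\ref{sigma}), then
$P=\lambda(v)P_0(\bm z)$ and $M=M_0\lambda^{n+1}$. The change $r=\lambda\tilde r$,
$d\tilde v=\lambda\,dv$ brings Eq.~(\ref{sol}) to the static black hole metric of Ref.~\cite{BDW}.
In odd dimensions we thus obtain a Birkhoff theorem without symmetry: under the hypotheses of the
theorem, every vacuum solution of non-constant curvature is locally one of these black holes.
In even dimensions the only addition is Eq.~(\ref{NUT}).

The congruences of the Myers-Perry and Kerr-(A)dS black holes~\cite{MP} are non-degenerate and have
shear. By case (b), no Kerr-Schild profile on them, even a time-dependent one, gives a vacuum or null
fluid solution other than constant curvature. This extends the conclusion of Ref.~\cite{Anabalon} to
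all dimensions and Lovelock orders. For non-degenerate geodesic congruences, it also settles the
Kerr-Schild problem of Ref.~\cite{EK} in theories with distinct vacua. By case (a), the
five-dimensional rotating black holes found numerically in Ref.~\cite{BR} cannot even be algebraically
special along such a congruence.

In five-dimensional Einstein-Gauss-Bonnet gravity the hypothesis on $W$ is sharp. It excludes only
$\alpha=0$ and the Chern-Simons coupling $1+4\alpha\Lambda/3=0$, and the conclusion fails at both.
For $\alpha=0$ the rotating black holes are counterexamples. At the double root $\psi_*=-1/(4\alpha)$,
the solution of Ref.~\cite{Anabalon} is one. It has a flat background, $b_{23}=a\neq0$ and
$h=\psi_*(r^2+a^2)$. Its congruence has shear, and Eq.~(\ref{V}) gives
$R_{2323}-\psi_*=-4\psi_*a^2/(r^2+a^2)\neq0$.

Reference~\cite{Kobayashi} models a radiating Gauss-Bonnet brane by a five-dimensional null fluid bulk
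with $\Lambda=-6/\ell^2$. For $\alpha\neq0$ and $8\alpha\neq\ell^2$, case (a) shows how far this bulk
can be generalized while remaining algebraically special along non-degenerate rays. The emitted rays
cannot twist or shear. The wave fronts must have constant curvature, and the dark radiation parameter
$M$ must be constant on each of them. By Eq.~(\ref{sigma}), the flux through a spherical front contains
only a monopole and a dipole. Any other emission pattern takes the bulk out of this class.

\section{Summary}

We have shown that the Vaidya-type metrics of Lovelock gravity, with acceleration allowed, are the
only radiating solutions that are algebraically special along non-degenerate rays. This holds for every
theory of order at least two with distinct vacua. It needs no further assumption in five dimensions,
and in higher dimensions it holds for Kerr-Schild metrics and for metrics with the standard fall-off.
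The reason is that the Einstein term leaves the twist parameters of the rays free, whereas the lowest
nonlinear term, through the positive coefficient (\ref{Gamma}), forces them to be equal in magnitude.

Two cases are not covered. One is that of degenerate optical matrices. The other is $D\geq6$ when
neither (b) nor (c) holds. There the list of solutions is certainly longer, since it includes those
with non-constant curvature horizons~\cite{DG,ON}. These examples are shear-free, and we do not know
whether all others are.

\begin{thebibliography}{99}
\bibitem{Lovelock} D.~Lovelock, J. Math. Phys. {\bf 12}, 498 (1971).
\bibitem{Kobayashi} T.~Kobayashi, Gen. Rel. Grav. {\bf 37}, 1869 (2005).
\bibitem{Maeda} H.~Maeda, Class. Quantum Grav. {\bf 23}, 2155 (2006).
\bibitem{BDW} D.~G.~Boulware and S.~Deser, Phys. Rev. Lett. {\bf 55}, 2656 (1985);
J.~T.~Wheeler, Nucl. Phys. B {\bf 273}, 732 (1986);
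R.-G.~Cai, Phys. Rev. D {\bf 65}, 084014 (2002).
\bibitem{Vaidya} P.~C.~Vaidya, Proc. Indian Acad. Sci. A {\bf 33}, 264 (1951).
\bibitem{MWR} H.~Maeda, S.~Willison and S.~Ray, arXiv:1103.4184, and references therein.
\bibitem{ON} S.~Ohashi and M.~Nozawa, arXiv:1507.04496.
\bibitem{FYZ} V.~P.~Frolov, C.-M.~Yoo and A.~Zelnikov, arXiv:2607.22856.
\bibitem{Ray} S.~Ray, arXiv:1505.03830.
\bibitem{CMPP} A.~Coley, R.~Milson, V.~Pravda and A.~Pravdov\'a, Class. Quantum Grav. {\bf 21}, L35 (2004).
\bibitem{GS} J.~N.~Goldberg and R.~K.~Sachs, Acta Phys. Polon. Suppl. {\bf 22}, 13 (1962).
\bibitem{MP} R.~C.~Myers and M.~J.~Perry, Ann. Phys. {\bf 172}, 304 (1986);
G.~W.~Gibbons, H.~L\"u, D.~N.~Page and C.~N.~Pope, J. Geom. Phys. {\bf 53}, 49 (2005).
\bibitem{FGR} G.~Bernardi de Freitas, M.~Godazgar and H.~S.~Reall, arXiv:1501.02837.
\bibitem{OPP} M.~Ortaggio, V.~Pravda and A.~Pravdov\'a, arXiv:0907.1780.
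\bibitem{KO} D.~Koko\v ska and M.~Ortaggio, arXiv:2505.10532.
\bibitem{MPN} M.~Mars and C.~Pe\'on-Nieto, ``Classification of $\Lambda\neq0$-vacuum algebraically
special spacetimes with conformally flat ${\cal I}$ from Weyl tensor expansion'' (2025).
\bibitem{Anabalon} A.~Anabal\'on, N.~Deruelle, Y.~Morisawa, J.~Oliva, M.~Sasaki, D.~Tempo and R.~Troncoso,
Class. Quantum Grav. {\bf 26}, 065002 (2009), arXiv:0812.3194.
\bibitem{EK} B.~Ett and D.~Kastor, arXiv:1103.3182.
\bibitem{Kinnersley} W.~Kinnersley, Phys. Rev. {\bf 186}, 1335 (1969).
\bibitem{PO} J.~Podolsk\'y and M.~Ortaggio, Class. Quantum Grav. {\bf 23}, 5785 (2006);
J.~Podolsk\'y, arXiv:1006.1583.
\bibitem{NUTs} M.~H.~Dehghani and R.~B.~Mann, arXiv:hep-th/0510083;
C.~Corral, D.~Flores-Alfonso and H.~Quevedo, arXiv:1908.06908.
\bibitem{KS} M.~Ortaggio, V.~Pravda and A.~Pravdov\'a, Class. Quantum Grav. {\bf 26}, 025008 (2009);
T.~M\'alek and V.~Pravda, arXiv:1009.1727; A.~Srinivasan, arXiv:2501.00847.
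\bibitem{TC} A.~Taghavi-Chabert, Ann. Mat. Pura Appl. {\bf 201}, 655 (2022).
\bibitem{BR} Y.~Brihaye and E.~Radu, Phys. Lett. B {\bf 661}, 167 (2008).
\bibitem{DG} G.~Dotti and R.~J.~Gleiser, Phys. Lett. B {\bf 627}, 174 (2005).
\end{thebibliography}

\end{document}
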